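\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
\textbf{\Large Asymptotics for the `1/9' problem\\ with arbitrary numerator degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
We determine the error $\lambda_{m,n}$ of best uniform approximation to $e^{-x}$ on $[0,\infty)$ by rational functions of type $(m,n)$, up to a factor $1+o(1)$ as $n\to\infty$, uniformly for $0\le m\le n$. The rate of decay is an explicit function of $m/n$ which connects Sch\"onhage's constant $1/3$ with Halphen's constant $1/9.289\ldots$. If $m+n$ is prescribed, then the best choice is $m\approx 0.29\,n$. The proof constructs nearly equioscillating interpolants through a Riemann--Hilbert problem for their denominators. Both the nodes and the contour are chosen by means of elliptic functions.
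}

\section{Introduction}

\subsection{Chebyshev constants of the exponential}

For integers $0\le m\le n$, the Chebyshev constants of the exponential function are
\begin{equation}\label{lam}
\lambda_{m,n}=\inf_{P,Q}\ \sup_{x\ge0}\left|e^{-x}-\frac{P(x)}{Q(x)}\right|,
\end{equation}
where $P$ and $Q$ are real polynomials with $\deg P\le m$ and $\deg Q\le n$. Nothing is gained by allowing $m>n$, since $P/Q$ has to be bounded at infinity. Cody, Meinardus and Varga \cite{CMV} introduced these numbers in connection with the heat equation. They showed that $\lambda_{m,n}$ decays geometrically in $n$, however $m$ is chosen. The problem is to find the rate.

\subsection{Earlier work}

The rate is known on the two edges of the table $0\le m\le n$. Sch\"onhage \cite{Sch} proved that $\lambda_{0,n}^{1/n}\to1/3$, which suggested that $\lambda_{n,n}^{1/n}\to1/9$. The computations in \cite{TG} and \cite{CRV} indicated a slightly smaller limit. Gonchar and Rakhmanov \cite{GR} proved that it is Halphen's constant $H=1/9.28902\ldots$, the root in $(0,1)$ of
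\begin{equation}\label{halphen}
8\sum_{j=1}^\infty\frac{jH^j}{1-(-H)^j}=1 .
\end{equation}
The sharper formula
\begin{equation}\label{apt}
\lambda_{n,n}=2H^{n+1/2}(1+o(1))
\end{equation}
was conjectured by Magnus \cite{Mag} and proved by Aptekarev \cite{Apt}. The elliptic functions of the diagonal case are described in \cite{MM}.

Later work has changed the function or the set. Stahl and Schmelzer \cite{StS} announced the rate $H$ for functions $u_0+u_1\exp$ with rational $u_0$ and $u_1$, and Schmelzer \cite{Schm} recently gave a proof. Xue and Zhang \cite{XZ} found the pole distribution of diagonal approximants on sectors.

Less is known inside the table. Monotonicity in $m$ and $n$ gives the rate $H$ if $n-m=o(n)$, and Pad\'e approximants give upper bounds along rays \cite{SVN}. For $m/n\to\theta\in(0,1)$ we know of no earlier proof that $\lambda_{m,n}^{1/n}$ has a limit. We also know of no analogue of \eqref{apt} off the diagonal, even for $m=0$.

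\subsection{An extension of Halphen's equation}

For $0\le s\le1$, let $y(s)$ be the root in $(0,1)$ of
\begin{equation}\label{G}
G(s,y):=2(1+s)\sum_{j=1}^\infty\frac{y^j(1+s+\cdots+s^{2j-1})}{1-(-sy)^j}=1 .
\end{equation}
For $s=1$ this is \eqref{halphen}. For $s=0$ it reads $2y/(1-y)=1$, so that $y(0)=1/3$. We put
\begin{equation}\label{Lam}
\Lambda(\theta)=\max_{0\le s\le1}s^\theta y(s),\qquad
\kappa_m=\frac{m!}{\sqrt{2\pi}}\left(\frac{e}{m+1/2}\right)^{m+1/2}.
\end{equation}
Note that $\kappa_m\to1$ by Stirling's formula. Our main result, Theorem \ref{main}, is that
\begin{equation}\label{result}
\lambda_{m,n}=2\kappa_m\,\Lambda\!\left(\frac{m+1/2}{n+1/2}\right)^{n+1/2}(1+o(1))
\qquad\text{as }n\to\infty,
\end{equation}
uniformly for $0\le m\le n$. We prove this for $m<n$; the case $m=n$ is \eqref{apt}. Among the consequences are $\lambda_{0,n}\sim\frac{3}{4\sqrt{\pi n}}\,3^{-n}$ and the optimal way to divide a given total degree between $P$ and $Q$.

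\subsection{Approach through Riemann--Hilbert problems}

The denominator of a rational interpolant to the exponential is orthogonal with respect to a complex weight, on a contour that may be deformed freely. As in \cite{GR} and \cite{Stahl}, the asymptotics single out a contour with the S-property. We follow the plan of Aptekarev \cite{Apt}: choose the nodes so that the error nearly equioscillates, and apply the alternation argument of de la Vall\'ee Poussin. The interpolant is obtained from the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}, by the steepest descent method of Deift and Zhou \cite{DZ} in the form of \cite{DKMVZ}. For a contour around the positive axis, with two turning points in the complex plane, we use the lens construction that Kuijlaars and McLaughlin \cite{KM} gave for Laguerre polynomials.

Two features are absent on the diagonal. First, the nodes fill a bounded interval with a free endpoint, which escapes to infinity as $m/n\to1$. Weighted Chebyshev polynomials with free endpoints were studied for exponential weights in \cite{LS}. Section \ref{nodes} gives a direct argument that is uniform in the position of the endpoint. Second, the turning points merge as $m/n\to0$. They are then covered by one parametrix made of parabolic cylinder functions, and this produces the factor $\kappa_m$.

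\section{Rational interpolation and the Riemann--Hilbert problem}

Until Section \ref{final} we assume $0\le m<n$, and we write
\[
M=m+\tfrac12,\quad N=n+\tfrac12,\quad K=m+n+1,\quad\theta=M/N,\quad\Lambda=\Lambda(\theta).
\]
Replacing $e^{-x}$ by $e^{-Nx}$ does not change \eqref{lam}.

Let $\omega$ be a real polynomial of degree $K$ with $K$ simple zeros in an interval $E=[0,b]$. Let $\Sigma$ be a simple contour in $\C\setminus[0,\infty)$, symmetric in the real axis, that comes from infinity along $\arg z=-\pi/4$, crosses the negative axis once, and returns along $\arg z=\pi/4$. Then $[0,\infty)$ lies to its right, which is the $-$-side. We put
\begin{equation}\label{w}
w(z)=\frac{\Lambda^{-N}e^{-Nz}}{\omega(z)},\qquad\sigma_3=\diag(1,-1),
\end{equation}
and we fix an invertible real diagonal matrix $\mathbf D$.

\subsubsection*{Riemann--Hilbert problem for $Y$:}
\begin{enumerate}
\item[(a)] $Y:\C\setminus\Sigma\to\C^{2\times2}$ is analytic, with continuous boundary values.
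\item[(b)] $Y_+=Y_-\mat1w01$ on $\Sigma$.
\item[(c)] $Y(z)z^{-n\sigma_3}=\mathbf D+O(1/z)$ as $z\to\infty$.
\end{enumerate}

\begin{proposition}\label{interp}
If $Y$ solves this problem, then $Q=Y_{11}$ is a real polynomial of degree $n$. There is a real polynomial $P$ of degree at most $m$ such that
\begin{equation}\label{rem}
Q(z)e^{-Nz}-P(z)=-\Lambda^N\omega(z)Y_{12}(z)\qquad\text{on the $-$-side of }\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
Since $\det Y$ is a non-zero constant, Liouville's theorem shows that the solution is unique. Hence $Y(\bar z)=\overline{Y(z)}$. The entry $Y_{11}$ is entire and grows like $z^n$. Define $P$ by \eqref{rem} on the $-$-side and by $P=\Lambda^N\omega Y_{12}$ on the $+$-side. Then $P$ is entire by (b), and $P=O(z^{K-n-1})=O(z^m)$ by (c).
\end{proof}

We also need a consequence of Rolle's theorem. Arguments of this kind are used in \cite{BSW}.

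\begin{lemma}\label{rolle}
If in addition $Q$ has no zeros on $E$, then it has none on $[0,\infty)$, and $|1-e^{Nx}P(x)/Q(x)|$ is increasing on $[b,\infty)$.
\end{lemma}

\begin{proof}
The function \eqref{rem} has $K$ zeros in $E$. So its derivative of order $m+1$ has $n$ zeros in $E$. This derivative is $e^{-Nx}$ times a polynomial of degree $n$, and therefore has constant sign on $(b,\infty)$. Integrating $m+1$ times from $+\infty$, we see that $Qe^{-Nx}$ has no zeros on $[b,\infty)$.

Next, $e^{Nx}P/Q$ takes the value $1$ at the $K$ nodes. Its derivative is $e^{Nx}Q^{-2}$ times a non-zero polynomial of degree at most $K-1$, all of whose zeros then lie between the nodes. Thus $e^{Nx}P/Q$ is monotone to the right of the last node.
\end{proof}

\section{The phase function}

\subsection{The rate function}

\begin{lemma}\label{rate}
The function $y(s)$ is analytic and decreasing on $[0,1]$, and $\theta(s)=-sy'(s)/y(s)$ is an analytic diffeomorphism of $[0,1]$ onto itself, with $\theta'(0)=32/27$. For $0<s\le1$ and $\theta=\theta(s)$ we have
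\begin{equation}\label{legendre}
\Lambda(\theta)=s^\theta y(s),\qquad(\log\Lambda)'(\theta)=\log s .
\end{equation}
\end{lemma}

\begin{proof}
In the series in \eqref{G}, the coefficient of $y^ls^{l+i}$ is $\sum(-1)^{l-j}$, taken over the divisors $j$ of $l$ with $-j\le i<j$. If $l$ is odd, all terms are positive. If $l$ is even, each odd $j$ in the sum is compensated by $2j$. So $G$ has non-negative Taylor coefficients, and those of $y$, $sy$ and $y^2$ are positive. It follows that $G$ increases in both variables, and that $\log G$ has positive definite Hessian with respect to $(\log s,\log y)$. Hence $y(s)$ is well defined, analytic and decreasing, and $\log y$ has negative second derivative with respect to $\log s$.

At $(0,1/3)$ we have $G_s=16/9$ and $yG_y=3/2$, which gives $\theta'(0)$. The symmetry $G(1/s,s^2y)=G(s,y)$ gives $y(1/s)=s^2y(s)$ near $s=1$, so $\theta(1)=1$. Now \eqref{legendre} follows by concavity.
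\end{proof}

From now on $s\in(0,1)$ is determined by $\theta(s)=M/N$. We put
\[
y=y(s),\qquad h=sy,\qquad q=-h,\qquad\ell=-\log\Lambda>0 .
\]
Since $d\log h/d\log s=1-\theta$, we have $h\le H$. The next two subsections also apply to $s=\theta=1$.

\subsection{Elliptic functions}

With $D=u\,d/du$, we define
\[
\Theta(u)=\prod_{k\ge0}(1-q^ku)(1-q^{k+1}/u),\qquad p=\frac{2D\Theta}{\Theta},\qquad v=p-1,\qquad\wp=Dp .
\]
Then $p(q/u)=-p(u)$ and $v(1/u)=-v(u)$. The function
\[
\wp(u)=-2\sum_{k\in\mathbb Z}\frac{q^ku}{(1-q^ku)^2}
\]
is elliptic of order two on $\C^*/q^{\mathbb Z}$. It has a double pole at $1$ and critical points at $-1$ and $\pm i\sqrt h$. For $h<r\le1$,
\begin{equation}\label{pseries}
p(-r)=\frac{2r}{1+r}+2\sum_{j\ge1}\frac{h^j(r^{-j}-r^j)}{1-q^j}>0 .
\end{equation}
Thus \eqref{G} says that $v(-s)=0$ if $s<1$, and that $\wp(-1)=0$ if $s=1$. We set
\begin{equation}\label{z}
z(u)=\frac{2}{\wp(u)-\wp(-s)},\qquad b=z(-1),\qquad a=z(i\sqrt h),\qquad E=[0,b].
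\end{equation}
If $s=1$, then $b=\infty$.

Let $\A=\{h<|u|<1\}$ and let $\A_+$ be its upper half. Let $\beta$ be the path from $1$ to $-1$ along the upper unit semicircle, followed by the segment $[-1,-h]$. The boundary of $\A_+$ consists of $\beta$ and its image under $u\mapsto q/u$.

\begin{lemma}\label{ell}
\begin{enumerate}
\item[\rm(a)] The map $z$ is a two-sheeted covering of $\overline\C\setminus E$ by $\A$, with sheets exchanged by $u\mapsto q/u$ and branch points $a$ and $\bar a$. The set $\A_+$ covers the upper half-plane.
\item[\rm(b)] On the open semicircle we have $iv>0$. On $(-1,-s)$ we have $-1<v<0$, and on $(-s,-h)$ we have $v>0$.
\item[\rm(c)] In $\A_+$ the function $v$ has no zeros, and $p$ has only the simple zero $i\sqrt h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $\beta$ the function $\wp$ is real and decreases from $+\infty$ to $-\infty$. So $z$ increases from $0$ through $b$ to $+\infty$ at $u=-s$, and then from $-\infty$ to $0$. Since $z$ has order two and $z\sim-(1-u)^2$ near $u=1$, part (a) follows.

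If $s<1$, then $v(-1)=v(-s)=0$, so $\wp=Dv$ changes sign between these two points. If $s=1$, it changes sign at $-1$. Together with \eqref{pseries} this gives (b). It also shows that $p(\beta)$ runs vertically from $1-i\infty$ to $1$, then to the left as far as a point $p_0\in(0,1]$, and then to $+\infty$. On the rest of $\partial\A_+$ we get the negative of this path. By the argument principle, $p$ maps $\A_+$ conformally onto
\[
\{\Re p<1,\ \Im p<0\}\cup(-p_0,p_0)\cup\{\Re p>-1,\ \Im p>0\}.
\]
This domain contains $0$ but not $1$, which proves (c).
\end{proof}

\subsection{The functions $V$ and $\phi$}

The function
\begin{equation}\label{B}
B(u)=\frac{s\,\Theta(-u/s)}{\Theta(-su)}
=\frac{u+s}{1+su}\prod_{k\ge1}\frac{(1+q^ku/s)(1+q^ks/u)}{(1+q^ksu)(1+q^k/(su))}
\end{equation}
satisfies $B(1)=1$, $B(1/u)=1/B(u)$ and $B(q/u)=s^2/B(u)$. If $s<1$, its only zero in $\A$ is $-s$ and its only pole is $y$. If $s=1$, then $B\equiv1$. On $\A_+$, with logarithms that vanish at $u=1$, we define
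\begin{equation}\label{V}
V=vz-2\log u+(1-\theta)\log B,\qquad\phi=V+z-\ell+\pi i,\qquad U=\Re\phi .
\end{equation}

\begin{lemma}\label{phase}
We have $dV=v\,dz$, $d\phi=p\,dz$ and $\phi(q/u)=-\phi(u)$. On the unit semicircle $\Re V=0$. On the intervals $(y,1]$, $[-1,-s)$ and $(-s,-h)$, the imaginary part of $V$ is $0$, $-\pi(1+\theta)$ and $-2\pi$, respectively.
\end{lemma}

\begin{proof}
By the Jacobi triple product, $v=2D\vartheta/\vartheta$ with
\[
\vartheta=\sum_{k\in\mathbb Z}(-1)^kq^{k(k-1)/2}u^{k-1/2}.
\]
The heat equation $q\partial_q\vartheta=\frac12(D^2-\frac14)\vartheta$ gives $q\partial_qv=\frac12(D\wp+v\wp)$. Differentiating $v(-s)=0$ with respect to $\log s$, we obtain
\begin{equation}\label{heat}
2\wp(-s)+(1-\theta)D\wp(-s)=0 .
\end{equation}
For $s<1$ we have
\[
D\log B=\tfrac12\bigl(p(-u/s)-p(-su)\bigr)=\frac{D\wp(-s)}{\wp(u)-\wp(-s)},
\]
because both sides are elliptic, have the same poles and residues, and vanish at $u=1$. Therefore
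\[
DV-v\,Dz=z\wp-2+(1-\theta)D\log B=\frac{2\wp(-s)+(1-\theta)D\wp(-s)}{\wp(u)-\wp(-s)}=0 .
\]
For $s=1$ the same holds since $\wp(-1)=0$.

The boundary values are read off from \eqref{V}. Here the product in \eqref{B} contributes no change of argument between $u=1$ and $u=-1$, since $|q^k/s|<1$. Finally, $\phi(u)+\phi(q/u)$ is constant because $p$ changes sign. It vanishes because $\phi(1)=-\ell+\pi i$ and
\[
\phi(-h)=-2\log h+2(1-\theta)\log s-\ell-\pi i=\ell-\pi i .\qedhere
\]
\end{proof}

In particular $\phi(i\sqrt h)=0$, and $\Im\phi=-\pi\theta$ on $[-1,-s)$. So for a path from $\bar a$ to $a$ that crosses the real axis once, in $(b,\infty)$, and on which $p>0$ at the crossing,
\begin{equation}\label{period}
\int_{\bar a}^ap\,dz=2\pi i\theta .
\end{equation}

\subsection{Auxiliary functions in the $z$-plane}

By a \emph{cut} we mean a symmetric Jordan arc $\Gamma$ from $\bar a$ to $a$ that meets the real axis only once, at a negative point. On $\overline\C\setminus(E\cup\Gamma)$ we take the branch of $u(z)$ for which $|u|\to1$ at $E$. Then $u(\infty)=-s$, and $u_+u_-=q$ on $\Gamma$. In this way $p$, $v$ and $U$ become functions of $z$, symmetric in the real axis, and so do
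\begin{equation}\label{EF}
\E=e^{NV}=e^{Nvz}u^{-2n-1}B^{n-m},\qquad\F=\Lambda^Ne^{Nz}\E .
\end{equation}
These two functions are single valued and have no zeros in $\C\setminus(E\cup\Gamma)$. At infinity $\E$ behaves like a non-zero multiple of $z^{m-n}$. By Lemmas \ref{ell} and \ref{phase}, $|\E|$ decreases from $1$ to $0$ on $(b,\infty)$, and
\begin{equation}\label{Fjump}
|\F|=e^{NU},\qquad\F_+\F_-=-1\quad\text{on }\Gamma .
\end{equation}

The measure $d\mu=\pi^{-1}|v|\,dx$ on $E$ has mass $1+\theta=K/N$. The boundary values of $\E$ on $E$ are $\E_\pm(x)=e^{\mp\pi iN\mu([0,x])}$. We define
\begin{equation}\label{W}
\Psi(z)=\exp\left(N\int\log(x-z)\,d\mu(x)\right),\qquad W=\E/\Psi ,
\end{equation}
with $\Psi>0$ on the negative axis. Then $\Psi$ is analytic off $E$, and $\Psi_\pm=|\Psi|\,\E_\pm$ on $E$. Hence $W$ is analytic and without zeros in $\C\setminus\Gamma$. It is positive on $[0,\infty)$, where it does not depend on the cut, and it behaves like a positive multiple of $z^{-2n-1}$ at infinity.

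\subsection{Reduction to two cases}

To prove a uniform limit it suffices to consider sequences of pairs $(m,n)$, with $n\to\infty$, along which $s$ tends to a limit $s_*\in[0,1]$. We fix such a sequence. A star denotes the limit of an object, and $c$, $C$ denote positive constants independent of $n$. There are two cases.

\smallskip\noindent\textbf{Case A:} $s_*>0$. Then $m\to\infty$, and the limits are the functions above with $s=s_*$. We may have $b_*=\infty$.

\smallskip\noindent\textbf{Case B:} $s_*=0$. Then $q\to0$, $y\to1/3$ and $\wp(-s)=\wp(y)\to-3/2$. The functions $p$, $z$, $B$ converge locally uniformly on $\C^*$ in the spherical metric, with
\[
p_*=-\frac{2u}{1-u},\qquad\frac2{z_*}=\frac32-\frac{2u}{(1-u)^2}.
\]
So $z_*$ maps the unit disk conformally onto $\overline\C\setminus[0,1]$. We have $b_*=1$, $a_*=4/3$ and $p_*=1-2\sqrt{1-1/z}$. On the sheet of $\A$ where $u$ stays away from $0$, the function $U$ tends to
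\begin{equation}\label{U0}
U_0(z)=\Re\left(z-2\sqrt{z(z-1)}+\log\frac{2z-1+2\sqrt{z(z-1)}}3\right),
\end{equation}
and on the other sheet it tends to $-U_0$.

\section{Choice of the nodes}\label{nodes}

We take for $\omega$ a Chebyshev polynomial for the weight $W$. To analyze it we compare it with an explicit polynomial. Define $x_j$ and $t_j$ in $E$ by
\[
N\mu([0,x_j])=j-\tfrac12\quad(1\le j\le K),\qquad N\mu([0,t_j])=j\quad(0\le j\le K).
\]
Let $\omega_0$ be the polynomial of degree $K$ with zeros $x_j$ and $\omega_0(-1)=\Psi(-1)$.

\begin{lemma}\label{test}
We have $\omega_0/\Psi\to1$ on $[-2,-1]$. On $E$ we have
\begin{equation}\label{cos}
W(x)\omega_0(x)=2A(x)\cos\bigl(\pi N\mu([0,x])\bigr),
\end{equation}
where $\frac12-o(1)\le A\le1+o(1)$ uniformly on $E$, and $A\to1$ locally uniformly on $[0,b_*)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a neighborhood of $[0,b)$.}
Let $\mathbb B=\{1-\epsilon\le|u|\le1,\ \Im u\ge0\}$. We fix $\epsilon<1/2$ so small that $z(\mathbb B)$ misses the disk $|z+2|\le3/2$ for all $n$. The map $z$ is injective on $\mathbb B$. By \eqref{V}, $V$ converges locally uniformly on $\mathbb B\setminus\{-s_*\}$ to a non-constant analytic function $V_*$. This has the following consequence.

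\smallskip
$(*)$ \emph{If the oscillation of $V$ on a sequence of curves in $\mathbb B$ tends to $0$, then so does their diameter.}
\smallskip

\noindent Indeed, otherwise $V_*$ would be constant on a non-degenerate limit continuum.

From every point of the unit semicircle there starts exactly one curve in $\mathbb B$ on which $\Im V$ is constant and $\Re V$ increases from $0$. For $u=1$ it is the real segment. For $u=-1$, where $V$ has a double critical point, it leaves at an angle $\pi/3$ with the real axis. By Lemma \ref{ell} these curves meet no further critical point. Apart from the one starting at $1$, they cannot reach the real segments in $\partial\mathbb B$: there either $\Re V\le0$ or $\Im V$ has a different value. So they continue until $|u|=1-\epsilon$.

By $(*)$ there is $c>0$ such that all these curves reach the level $\Re V=c$ inside $\mathbb B$. Up to this level they sweep out a conformal image of a rectangle. Its image in the $z$-plane, together with the mirror image, forms a Jordan domain $L$ that contains $[0,b)$ and has $b$ on its boundary. The upper half of $\partial L$ consists of two arcs. The arc $\gamma_1$ starts at $b$, and on it $\E^{-2}=e^{-2N\Re V}$ is positive and decreasing. The arc $\gamma_2$ ends on the negative axis, and on it $\Re V=c$. In this proof $\E$ is defined on $L$ by the branch $|u|\ge1-\epsilon$.

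The arcs $\gamma_2$ stay in a fixed compact subset of $\C\setminus[0,\infty)$. To see this, note that $vz$ converges uniformly on $\mathbb B$, as does the product in \eqref{B}, while the first factor in \eqref{B} has modulus at most $1$. So $\limsup\Re V(u_n)\le\Re V_*(u)$ whenever $u_n\to u$ in $\mathbb B$. The right-hand side is non-positive at the points over $[0,\infty]$.

\smallskip
\emph{Step 2: an integral formula.}
The function $\Psi(1+\E^{-2})$ is analytic in $L$, since both of its boundary values on $E$ equal $|\Psi|(\E_++\E_-)$. Its zeros are the $x_j$, and they are simple. Put
\[
A=\frac{\omega_0}{\Psi}\ \text{ outside }L,\qquad A=\frac{\omega_0}{\Psi(1+\E^{-2})}\ \text{ in }L .
\]
Then \eqref{cos} holds. The function $A$ is analytic off $\partial L$, including at infinity, it has no zeros, and $A(-1)=1$. With $k=\log(1+\E^{-2})$, Liouville's theorem gives
\[
\log A(z)=-\frac1{2\pi i}\oint_{\partial L}k(t)\left(\frac1{t-z}-\frac1{t+1}\right)dt .
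\]
Let $x\in[0,b)\cup[-2,-1]$. By symmetry,
\[
\log A(x)=-\frac1\pi\Im\int_{\gamma_1\cup\gamma_2}k(t)\,d\log\frac{t-x}{t+1},
\]
where we take the logarithm real at $t=b$. We integrate by parts. The boundary term at $b$ is real, and the other one contributes $O(e^{-2cN})$. On $\gamma_2$ the total variation of $k$ is $O(Ne^{-2cN})$, its increment is real, and the logarithm differs from $\log(1+|x|)$ by a bounded amount. On $\gamma_1$ the function $k$ is real and decreases from $\log2$. Therefore, uniformly in $x$,
\begin{equation}\label{logA}
\log A(x)=-\frac1\pi\int_{\gamma_1}\arg\frac{t-x}{t+1}\,|dk(t)|+O(Ne^{-2cN}).
\end{equation}

For $x\in[0,b)$ the argument lies in $[0,\pi]$. This gives the bounds on $A$, which extend to $b$ by continuity. All but $o(1)$ of the mass of $|dk|$ lies where $\Re V\le N^{-1/2}$. By $(*)$, these points tend to $b_*$ in the spherical metric. So the argument in \eqref{logA} tends to $0$ there, locally uniformly for $x\in[0,b_*)\cup[-2,-1]$. The two limits follow.
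\end{proof}

Let $\tau=\max_E|W\omega_0|$, so that $\tau\le2+o(1)$. By Chebyshev's alternation theorem there is a real polynomial $\omega$ of degree $K$, positive on the negative axis, such that
\begin{equation}\label{alt}
\max_E|W\omega|=\tau,\quad\text{and $W\omega=\pm\tau$ alternately at $K+1$ points of $E$.}
\end{equation}
It has $K$ simple zeros in $E$. These are our nodes. We write $\eta=\Psi/\omega$.

\begin{proposition}\label{cheb}
\begin{enumerate}
\item[\rm(a)] We have $\tau\to2$, and $|W\omega|\le\tau|\E|$ on $(b,\infty)$.
\item[\rm(b)] We have $\eta\to1$ locally uniformly in $\C\setminus[0,b_*]$.
\item[\rm(c)] We have $|\eta(z)|\le(C|z|)^K$ if $|\arg z|=\pi/4$ and $|z|\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $z<0$. Lagrange interpolation at the alternation points in \eqref{alt} gives $\omega_0(z)\le\omega(z)$. For the converse we interpolate at the points $t_j$. Let $\Omega(z)=\prod_j(t_j-z)$. By interlacing, $\omega_0/\Omega=\sum_jc_j/(t_j-z)$ with $c_j>0$. So the numbers
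\[
\pi_j=\frac{c_j}{t_j-z}\,\frac{\Omega(z)}{\omega_0(z)}
\]
are positive and add up to $1$. From partial fractions and \eqref{cos} we get
\begin{equation}\label{lagr}
1\le\frac{\omega(z)}{\omega_0(z)}=\sum_j\pi_j\frac{\omega(t_j)}{\omega_0(t_j)}\le\frac\tau2\sum_j\frac{\pi_j}{A(t_j)} .
\end{equation}

We claim that the last sum tends to $1$. For $z'<0$ put $f(x)=\log\frac{x-z'}{x-z}$. Then
\[
\log\sum_j\pi_j\frac{t_j-z}{t_j-z'}
=-\frac{f(0)+f(b)}2+\sum_{j=1}^K\left(f(x_j)-\frac{f(t_{j-1})+f(t_j)}2\right).
\]
The sum on the right tends to $0$. Indeed, its terms are $O(N^{-2})$ on compact subsets of $(0,b_*)$, where the density of $\mu$ converges to a positive analytic function. The remaining terms are bounded in total by the variation of $f$ near $0$ and $b_*$. Hence
\[
\sum_j\pi_j\frac{t_j-z}{t_j-z'}\to e^{-(f(0)+f(b_*))/2}=\int\frac{x-z}{x-z'}\,d\varpi(x),
\]
where $\varpi$ is the harmonic measure of $\overline\C\setminus[0,b_*]$ at $z$. These test functions span a dense subspace of $C[0,\infty]$, so $\sum\pi_j\delta_{t_j}\to\varpi$ weakly. Since $\varpi$ has no atom at $b_*$, the claim follows from Lemma \ref{test}.

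Now \eqref{lagr} and $\tau\le2+o(1)$ give $\tau\to2$ and $\omega(z)/\omega_0(z)\to1$. Thus $\omega/\Psi\to1$ on $[-2,-1]$. The function $\omega/\Psi$ is analytic in $\overline\C\setminus E$ and has modulus $|W\omega|$ on $E$, so it is bounded by $\tau$. This completes (a), and (b) follows from Vitali's theorem. For (c) we use $\eta(-1)\to1$ and the inequalities $c\le|x-z|/(x+1)\le1+|z|$, valid for all $x\ge0$.
\end{proof}

\section{Choice of the contour}\label{contour}

\subsection{Level curves of $U$}

The zero set of $U$ in the $z$-plane does not depend on the sheet. We find it by counting its possible endpoints. A count of this kind is used for the diagonal problem in \cite{XZ}.

\begin{lemma}\label{level}
For $0<s\le1$, the zero set of $U$ in the upper half-plane consists of three analytic arcs starting at $a$. One ends on the negative axis, one on the positive axis, and one at infinity. The zero set of $U_0$ in the upper half-plane consists of two arcs starting at $4/3$. One ends on the negative axis and one at infinity.
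\end{lemma}

\begin{proof}
By Lemmas \ref{ell} and \ref{phase}, $U$ is harmonic in $\A_+$, and its only critical point is $i\sqrt h$, where $\phi$ has a triple zero. Along $\beta$ we have $dU/dz=\Re p>0$. So $U$ increases from $-\ell<0$ to $+\infty$, and then from $-\infty$ to $\ell$. It has two zeros on $\beta$, and one level arc ends at each. At $u=-s$ we have $z=\infty$ and $p=1$, so exactly one level arc tends to this point as well.

By symmetry, $\partial\A_+$ offers six endpoints in all. Six arcs leave $i\sqrt h$, and the maximum principle excludes closed loops. So these arcs use up the six endpoints, and there are no other arcs. Projection to the $z$-plane gives the first statement.

On the real axis $U_0$ decreases from $+\infty$ to $-\log3$ on $(-\infty,0]$, increases to $0$ on $[0,4/3]$, and then decreases to $-\infty$. Its only critical point in $\C\setminus[0,1]$ is the simple saddle $4/3$. The same count applies.
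\end{proof}

We apply the lemma to the limit $s_*$. Let $\Gamma_*$ be the arc that ends on the negative axis, together with its mirror image. In Case A it is a cut. In Case B it is a loop around $[0,1]$, and we put $U_*=U_0$ inside and $U_*=-U_0$ outside. In both cases $U_*<0$ on both sides of $\Gamma_*$. In the remaining part of the upper half-plane, which contains the far end of the ray $\arg z=\pi/4$, we have $U_*>0$.

\subsection{Local coordinates}

The coordinate for two merging turning points is classical \cite{Olver75}. We include the construction in order to have it uniformly in $n$.

\begin{lemma}\label{coord}
On a fixed neighborhood of $a_*$ there are conformal maps $f$, converging to a conformal map $f_*$ with $f_*(a_*)=0$, such that
\[
p^2=4f\,(f')^2\quad\text{in Case A},\qquad p^2=(f^2+4\theta)(f')^2\quad\text{in Case B}.
\]
In Case A, $f_*$ maps $\Gamma_*$ into the negative axis. In Case B, $f$ is real and increasing on the real axis.
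\end{lemma}

\begin{proof}
In Case A the function $p^2$ has a simple zero at $a$, and we take a suitable branch of $f=(3\phi/4)^{2/3}$.

In Case B the function $p^2$ is analytic near $4/3$ and converges to $p_*^2$. Put $x=z-\Re a$, $\alpha=\Im a$ and $r^2=x^2+\alpha^2$. Then $p^2=r^2k^2$, where $k$ is analytic, is positive on the real axis, and converges to a function without zeros. Define the real number $k_0$ by
\[
\int_{\bar a}^a(k-k_0)\,r\,dz=0 ,
\]
along the vertical segment. It is a weighted mean of $k$, so $k_0\to k_*(4/3)>0$. By \eqref{period}, $k_0\alpha^2=4\theta$.

By the choice of $k_0$, the function $J=r^{-3}\int_a^z(k-k_0)r\,dz$ is analytic at both $a$ and $\bar a$. It converges on a fixed circle around $4/3$, and hence inside it. By the implicit function theorem, the equation
\[
k_0\int_0^{Z}\sqrt{1+2xt+r^2t^2}\,dt=J(z)
\]
has an analytic solution $Z(z)$, convergent on a fixed neighborhood of $4/3$. For $\tilde x=x+r^2Z$ it reads
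\[
k_0\int_x^{\tilde x}\sqrt{t^2+\alpha^2}\,dt=\int_a^z(k-k_0)\,r\,dz .
\]
Differentiation gives $k_0\sqrt{\tilde x^2+\alpha^2}\;\tilde x'=kr$. So $f=\sqrt{k_0}\,\tilde x$ has the required properties.
\end{proof}

Let $\Delta=\{|f_*|\le\delta\}$, with $\delta>0$ small and fixed. By \emph{the disks} we mean $\Delta$ and its mirror image. They are disjoint in Case A and coincide in Case B.

\subsection{The contour $\Sigma$ and the lens}

Outside the disks we choose smooth curves that are independent of $n$, meet $\partial\Delta$ transversally, and form a symmetric system. The curve $\Sigma_2$ goes from $\partial\Delta$ to infinity in the upper half-plane, lies in $\{U_*>0\}$, and ends along $\arg z=\pi/4$. Its mirror image is $\Sigma_1$. The curves $\Sigma_3$ and $\Sigma_4$ run alongside $\Gamma_*$ in $\{U_*<0\}$, on its $+$-side and $-$-side respectively. They bound a lens that is disjoint from $[0,\infty)$. The curves meet $\partial\Delta$ at the following values of $\arg f_*$, and in Case B also at their negatives.
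\[
\begin{array}{c|cccc}
&\Sigma_2&\Sigma_3&\Gamma_*&\Sigma_4\\\hline
\text{Case A}&0&2\pi/3&\pi&-2\pi/3\\
\text{Case B}&\pi/8&5\pi/8&3\pi/4&7\pi/8
\end{array}
\]

Inside the disks we continue $\Gamma_*$ to $a$ and $\bar a$, so as to obtain a cut $\Gamma$. We continue $\Sigma_2$ to $a$ and $\Sigma_1$ to $\bar a$ without crossing the real axis, and we take $\Sigma=\Sigma_1\cup\Gamma\cup\Sigma_2$.

Outside the disks, $U\to U_*$ on bounded parts of these curves. Also $p\to1$ as $z\to\infty$ on $\Sigma_1\cup\Sigma_2$, uniformly in $n$, so that $U\ge|z|/2$ far out. By \eqref{w}, \eqref{EF} and \eqref{W},
\begin{equation}\label{w0}
w=\eta\,w_0,\qquad w_0=W/\F=\Lambda^{-N}e^{-Nz}/\Psi .
\end{equation}
From \eqref{Fjump} and Proposition \ref{cheb} we conclude that, outside the disks and for large $n$,
\begin{equation}\label{small}
|w/W|\le e^{-cN(1+|z|)}\ \text{ on }\Sigma_1\cup\Sigma_2,\qquad
|W/w|\le e^{-cN}\ \text{ on }\Sigma_3\cup\Sigma_4 .
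\end{equation}

We write $\mathbf L(t)$ for the matrix that equals $\mat10{\mp t}1$ in the part of the lens on the $\pm$-side of $\Gamma$, and equals $I$ outside the lens.

\section{Construction of the parametrices}

\subsection{Parametrix outside the disks}

Let $R=((z-a)(z-\bar a))^{1/2}$, with $R\sim z$ at infinity and with the cut $\Gamma$. The function $RW$ has no zeros in $\C\setminus\Gamma$ and behaves like a multiple of $z^{-2n}$ at infinity. So $X=(RW)^{-1/2}$ is single valued there, and we take it positive on $[0,\infty)$. By \eqref{Fjump} and \eqref{w0} we have $W_+W_-=-w_0^2$ on $\Gamma$. Hence $\nu=X_+X_-R_+w_0$ is a constant, equal to $\pm1$. We define
\begin{equation}\label{M}
\mathbf N=\mat11{\frac12(z-\Re a-R)}{\frac12(z-\Re a+R)},\qquad
\mathbf M=\mathbf N\diag(X,\nu WX).
\end{equation}
The columns of $\mathbf N$ are exchanged across $\Gamma$, and $WX=1/(RX)$. It follows that
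\begin{equation}\label{Mjump}
\mathbf M_+=\mathbf M_-\mat0{w_0}{-1/w_0}0\qquad\text{on }\Gamma .
\end{equation}
Since $\det\mathbf N=R$, both $\mathbf N$ and $\mathbf N^{-1}$ are $O(1+|z|)$ outside the disks, uniformly in $n$.

In Case B the set $\Gamma\cup\Delta$ separates the plane. We put $\mathbf K=\diag(\kappa_m^{-1},1)$ in the bounded component, which contains $E$, and $\mathbf K=\diag(1,\kappa_m^{-1})$ in the other one. In Case A we put $\mathbf K=I$. Then $\mathbf{MK}$ also satisfies \eqref{Mjump} outside the disks. At infinity, $\mathbf{MK}z^{-n\sigma_3}=\mathbf D+O(1/z)$ with an invertible real diagonal matrix $\mathbf D$. This is the matrix that we use in the problem for $Y$.

\subsection{The model equation}

In $\Delta$ we use the variable $\zeta$ and the equation $F''=g(\zeta)F$, where
\[
\zeta=N^{2/3}f,\quad g=\zeta\quad\text{(Case A)},\qquad
\zeta=N^{1/2}f,\quad g=\tfrac14\zeta^2+M\quad\text{(Case B)}.
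\]
Let $\xi=\int_0^\zeta\sqrt g\,d\zeta$. The branches of $g^{1/4}$ and $\xi$ are analytic in $\Delta\setminus\Gamma$ and positive for $\zeta>0$. By Lemma \ref{coord}, $2\,d\xi=Np\,dz$. As $\Re\xi$ and $U$ both vanish at $a$, we have
\begin{equation}\label{xi}
|e^{2\xi}|=|\F| .
\end{equation}

We need three solutions with $F_2=F_1+F_3$. In Case A, with $\varrho=e^{2\pi i/3}$, we take
\[
F_1=2\sqrt\pi\Ai(\zeta),\qquad F_2=-2\sqrt\pi\,\bar\varrho\Ai(\bar\varrho\zeta),\qquad F_3=2\sqrt\pi\,\varrho\Ai(\varrho\zeta).
\]
In Case B we take
\begin{equation}\label{weber}
F_j=\frac{\sqrt2\,(M/e)^{M/2}}{m!}\,e^{-\zeta^2/4}\int_{I_j}t^me^{-\zeta t-t^2/2}\,dt,
\end{equation}
where $I_1=(0,\infty)$, $I_2=\mathbb R$ and $I_3=(-\infty,0)$. We define
\[
\mathbf A=\mat{F_1}{F_2}{F_1'}{F_2'}\ \text{on the $+$-side of }\Sigma,\qquad
\mathbf A=\mat{F_1}{F_3}{F_1'}{F_3'}\ \text{on the $-$-side},
\]
and
\[
\mathbf A_\infty=g^{-1/4}\mat11{-\sqrt g}{\sqrt g}\diag(e^{-\xi},\iota e^{\xi}),
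\]
with $\iota=i$ in Case A and $\iota=(-1)^m$ in Case B. On the upper half of $\Gamma$ we have $g_+^{-1/4}=-ig_-^{-1/4}$, and $\xi_++\xi_-$ equals $0$ in Case A and $\pi iM$ in Case B. Using symmetry for the lower half in Case B, we find
\begin{equation}\label{Ajump}
\mathbf A_+=\mathbf A_-\mat1101\ \text{on }\Sigma,\qquad
(\mathbf A_\infty)_+=(\mathbf A_\infty)_-\mat01{-1}0\ \text{on }\Gamma .
\end{equation}

\begin{lemma}\label{wkb}
Uniformly on $\partial\Delta$,
\[
\mathbf A\mathbf L(1)=\mathbf A_\infty\,e^{\xi\sigma_3}(I+o(1))e^{-\xi\sigma_3}\,\mathbf K .
\]
\end{lemma}

\begin{proof}
It suffices to show that each entry of $\mathbf A\mathbf L(1)$ is $1+o(1)$ times the corresponding entry of $\mathbf A_\infty\mathbf K$. The first row of $\mathbf A\mathbf L(1)$ is $(F_1,F_2)$ and $(F_1,F_3)$ on the $+$- and $-$-sides of $\Sigma$ outside the lens. It is $(-F_3,F_2)$ and $(F_2,F_3)$ on the $+$- and $-$-sides inside the lens. In Case A the claim therefore follows from the asymptotics of $\Ai$ and $\Ai'$ in closed subsectors of $|\arg\zeta|<\pi$.

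In Case B, let $\chi_\pm=g^{-1/4}e^{\pm\xi}$, now continued from the positive axis through $|\zeta|>2\sqrt M$. Since
\[
\xi=\tfrac14\zeta\sqrt{\zeta^2+4M}+M\log\frac{\zeta+\sqrt{\zeta^2+4M}}{2\sqrt M},
\]
these functions are single valued there. For fixed $m$ and $\zeta\to\infty$,
\[
\chi_+\sim\sqrt2\,(e/M)^{M/2}\zeta^me^{\zeta^2/4},\qquad
\chi_-\sim\sqrt2\,(M/e)^{M/2}\zeta^{-m-1}e^{-\zeta^2/4}.
\]
From \eqref{weber} we get, still for fixed $m$, that $F_1\sim\chi_-$ in $|\arg\zeta|<\pi/4$, and that $F_2\sim(-1)^m\kappa_m^{-1}\chi_+$ in all directions. Also $F_3(\zeta)=(-1)^mF_1(-\zeta)$.

To obtain uniformity we use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olver}. Suppose that $\zeta$ is joined to infinity by a path on which $\pm\Re\xi$ decreases to $-\infty$. The theorem says that the solution asymptotic to $\chi_\pm$ along this path equals $\chi_\pm(1+\varepsilon)$, where
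\[
|\varepsilon|,\ |g^{-1/2}\varepsilon'|\le\exp\left(\int|g^{-1/4}(g^{-1/4})''|\,|d\zeta|\right)-1 .
\]
On $\partial\Delta$ we have $|\zeta|^2\ge cN$, while $M=o(N)$. So we may take paths that are half-lines in the variable $\zeta^2$, make a fixed angle with the vertical, and stay at distance at least $cN$ from the origin. On them $d\xi=\frac14(1+o(1))\,d(\zeta^2)$ and the integrand is $O(|\zeta|^{-3})$, so the bound is $O(1/N)$. For each fixed $\epsilon>0$ we obtain, up to factors $1+O(1/N)$,
\[
\begin{aligned}
F_1&\simeq\chi_-&&\text{for }|\arg\zeta|\le3\pi/4-\epsilon,\\
F_3&\simeq-\chi_-&&\text{for }|\arg(-\zeta)|\le3\pi/4-\epsilon,\\
F_2&\simeq(-1)^m\kappa_m^{-1}\chi_+&&\text{for all }\arg\zeta .
\end{aligned}
\]
The same holds for the derivatives, with an extra factor $\pm\sqrt g$ in front of $\chi_\pm$.

Where $|\arg f_*|\le\pi/8$ or $|\arg(-f_*)|\le\pi/8$, the ratio $\chi_-/\chi_+$ is exponentially small. So $F_3=F_2-F_1\simeq F_2$ in the first sector, and $F_1=F_2-F_3\simeq F_2$ in the second. Thus the first row of $\mathbf A\mathbf L(1)$ is asymptotic to $(\chi_-,(-1)^m\kappa_m^{-1}\chi_+)$ for $|\arg f_*|<3\pi/4$, and to $((-1)^m\kappa_m^{-1}\chi_+,-\chi_-)$ on the rest of $\partial\Delta$. By \eqref{Ajump} this is the first row of $\mathbf A_\infty\mathbf K$. The second row is treated in the same way.
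\end{proof}

\subsection{Parametrix in the disks}

In $\Delta$ we fix a square root of $w_0$ and put $w^{1/2}=\eta^{1/2}w_0^{1/2}$, with $\eta^{1/2}\to1$. We define
\[
\mathbf P=\mathbf E\,\mathbf A\,w^{-\sigma_3/2},\qquad\mathbf E=\mathbf M\,w_0^{\sigma_3/2}\mathbf A_\infty^{-1}.
\]
In Case A we put $\mathbf P(z)=\overline{\mathbf P(\bar z)}$ in the lower disk.

\begin{proposition}\label{local}
In the disks, $\mathbf P$ is invertible, analytic off $\Sigma$, and has the same jump as $Y$. On their boundaries we have, uniformly,
\[
\mathbf P\,\mathbf L(1/w)\,(\mathbf{MK})^{-1}=I+o(1).
\]
\end{proposition}

\begin{proof}
By \eqref{Mjump} and \eqref{Ajump}, $\mathbf E$ has no jump on $\Gamma$. Its singularities at the endpoints of $\Gamma$ are at most inverse square roots, so they are removable. Its determinant is a non-zero constant, and so is $\det\mathbf A$. Now \eqref{Ajump} gives the first statement.

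The matrix $\mathbf H=\mathbf Mw_0^{\sigma_3/2}e^{\xi\sigma_3}$ is $\mathbf N$ times a diagonal matrix, whose entries have modulus $|R|^{-1/2}$ by \eqref{w0} and \eqref{xi}. So $\mathbf H$ and $\mathbf H^{-1}$ are uniformly bounded on $\partial\Delta$. Since $w^{-\sigma_3/2}\mathbf L(1/w)=\mathbf L(1)w^{-\sigma_3/2}$, Lemma \ref{wkb} gives
\[
\mathbf P\,\mathbf L(1/w)\,(\mathbf{MK})^{-1}=\mathbf H\,(I+o(1))\,\eta^{-\sigma_3/2}\,\mathbf H^{-1}=I+o(1).\qedhere
\]
\end{proof}

\section{The transformation $Y\mapsto S$}

We put
\begin{equation}\label{S}
S=Y\,\mathbf L(1/w)\,(\mathbf{MK})^{-1}\ \text{ outside the disks},\qquad S=Y\mathbf P^{-1}\ \text{ in the disks}.
\end{equation}
Let $\Sigma^S$ consist of the boundaries of the disks and the parts of $\Gamma,\Sigma_1,\ldots,\Sigma_4$ outside them. This contour does not depend on $n$. In view of the factorization
\[
\mat1w01=\mat10{1/w}1\mat0w{-1/w}0\mat10{1/w}1,
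\]
the problem for $Y$ is equivalent to the following one.

\subsubsection*{Riemann--Hilbert problem for $S$:}
\begin{enumerate}
\item[(a)] $S$ is analytic off $\Sigma^S$, with continuous boundary values.
\item[(b)] $S_+=S_-\mathbf J$ on $\Sigma^S$. On the boundaries of the disks, oriented clockwise, $\mathbf J$ is the matrix in Proposition \ref{local}. On the other arcs, with $k_1,k_2$ the diagonal entries of $\mathbf K$,
\[
\mathbf J=\begin{cases}
\mathbf N_+\eta^{-\sigma_3}\mathbf N_+^{-1}&\text{on }\Gamma,\\[3pt]
\mathbf N\mat1{\nu k_1w/(k_2W)}01\mathbf N^{-1}&\text{on }\Sigma_1\cup\Sigma_2,\\[10pt]
\mathbf N\mat10{\nu k_2W/(k_1w)}1\mathbf N^{-1}&\text{on }\Sigma_3\cup\Sigma_4 .
\end{cases}
\]
\item[(c)] $S(z)=I+O(1/z)$ as $z\to\infty$.
\end{enumerate}

The numbers $\kappa_m$ are bounded above and away from zero. So Propositions \ref{cheb} and \ref{local} and the estimates \eqref{small} show that $\mathbf J-I\to0$ in $L^1\cap L^\infty(\Sigma^S)$. The standard theory of Riemann--Hilbert problems with small jumps now applies, see \cite[Section 7]{DKMVZ}. For large $n$ the associated singular integral equation is solved by a Neumann series, $\|S_--I\|_{L^2}\to0$, and
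\[
S(z)=I+\frac1{2\pi i}\int_{\Sigma^S}\frac{S_-(t)(\mathbf J(t)-I)}{t-z}\,dt .
\]
The jumps are piecewise analytic and decay exponentially at infinity. By construction their product around each point of self-intersection is $I$. Hence $S$ satisfies (a)--(c) in the classical sense, and \eqref{S} defines a solution $Y$ for all large $n$.

In Case A, let $\mathcal X=[0,\infty)$. In Case B, let $\mathcal X=[0,\infty)\setminus(x_-,x_+)$, where $x_\pm=4/3\pm\delta'$ and the fixed number $\delta'=O(\delta)$ is such that $\Delta\cap\mathbb R\subset(x_-,x_+)$. A point $x\in\mathcal X$ has distance at least $c(1+x)$ from $\Sigma^S$. Therefore
\begin{equation}\label{Sest}
S(x)=I+\frac{o(1)}{1+x}\qquad\text{uniformly for }x\in\mathcal X .
\end{equation}

\section{Asymptotics for the constants $\lambda_{m,n}$}\label{final}

\subsection{The uniform formula}

\begin{theorem}\label{main}
Let $\Lambda$ and $\kappa_m$ be given by \eqref{G} and \eqref{Lam}. Then as $n\to\infty$,
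\[
\lambda_{m,n}=2\kappa_m\,\Lambda\!\left(\frac{m+1/2}{n+1/2}\right)^{n+1/2}(1+o(1)),
\]
uniformly for $0\le m\le n$.
\end{theorem}

\begin{proof}
For $m=n$ this is Aptekarev's theorem \eqref{apt}, since $\Lambda(1)=H$ and $\kappa_n\to1$. So we may take a sequence with $m<n$ that falls under Case A or Case B.

On $\mathcal X$ we have $Y=S\mathbf{MK}$. By \eqref{M} and \eqref{Sest},
\[
Y_{11}=k_1X(1+o(1)),\qquad Y_{12}=\nu k_2WX(1+o(1)),
\]
uniformly on $\mathcal X$. In particular $Q=Y_{11}$ has no zeros on $E$, and by Lemma \ref{rolle} it has none on $[0,\infty)$. By Proposition \ref{interp}, the error $\mathcal R(x)=e^{-Nx}-P(x)/Q(x)$ satisfies
\begin{equation}\label{err}
\mathcal R(x)=-\nu\,\frac{k_2}{k_1}\,\Lambda^N\,W(x)\omega(x)\,(1+o(1)),\qquad x\in\mathcal X .
\end{equation}
In Case A we have $k_2/k_1=1=\kappa_m(1+o(1))$. In Case B we have $k_2/k_1=\kappa_m$ on $[0,x_-]$, and this interval contains $E$.

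We show that the part $x\ge x_-$ is negligible in Case B. For $x\ge x_+$, by \eqref{err}, Proposition \ref{cheb}(a) and the monotonicity of $|\E|$,
\[
|\mathcal R(x)|\le C\Lambda^N|\E(x_+)|=Ce^{N(U(x_+)-x_+)} .
\]
For $x_-\le x\le x_+$, Lemma \ref{rolle} gives
\[
|\mathcal R(x)|\le e^{N(x_+-x)}|\mathcal R(x_+)|\le Ce^{N(U(x_+)-x_-)} .
\]
The limit of $U(x_+)-x_-$ is $-4/3+O(\delta)$, while $\log\Lambda\to-\log3>-4/3$. So if $\delta$ was chosen small enough, then $\mathcal R=o(\Lambda^N)$ uniformly on $[x_-,\infty)$.

In both cases it now follows from \eqref{alt}, \eqref{err} and Proposition \ref{cheb}(a) that
\[
\sup_{x\ge0}|\mathcal R(x)|=2\kappa_m\Lambda^N(1+o(1)).
\]
This is the upper bound. It also follows that $\mathcal R$ alternates in sign at $m+n+2$ points of $E$, with modulus $2\kappa_m\Lambda^N(1+o(1))$ at each of them. Suppose that a rational function $P_1/Q_1$ of type $(m,n)$, in lowest terms, had a uniform error less than the least of these moduli. Then $P/Q-P_1/Q_1$ would change sign $m+n+1$ times on $E$. This is impossible, since its numerator has degree at most $m+n$. The lower bound follows.
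\end{proof}

\subsection{Special regimes}

\begin{corollary}\label{cor}
Let $n\to\infty$.
\begin{enumerate}
\item[\rm(a)] {\bf(Ray sequences)} If $m/n\to\theta\in[0,1]$, then $\lambda_{m,n}^{1/n}\to\Lambda(\theta)$. The function $\Lambda$ is continuous, strictly log-convex, and decreases strictly from $1/3$ to $H$.
\item[\rm(b)] {\bf(Small numerator degree)} If $m=o(\sqrt n)$, then
\[
\lambda_{m,n}\sim\sqrt{\frac2\pi}\;m!\left(\frac{27}{32n}\right)^{m+1/2}3^{-n-1/2}.
\]
In particular, $\lambda_{0,n}\sim\dfrac3{4\sqrt{\pi n}}\,3^{-n}$.
\item[\rm(c)] {\bf(Near the diagonal)} If $d=n-m=o(n^{3/4})$, then
\[
\lambda_{m,n}\sim2H^{n+1/2}\exp\left(\frac{3d^2}{4n}\right).
\]
\item[\rm(d)] {\bf(Fixed total degree)} Let $\rho=0.2481\ldots$ be the root of $G(\rho,\rho)=1$. Then
\[
\min_{m+n=k,\ m\le n}\lambda_{m,n}\sim2\rho^{k+1}\qquad\text{as }k\to\infty,
\]
and the minimizing pairs satisfy $m/n\to\theta(\rho)=0.29\ldots$.
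\end{enumerate}
\end{corollary}

\begin{proof}
(a) This follows from Theorem \ref{main} and Lemma \ref{rate}.

(b) By Lemma \ref{rate} we have $\log s=\log(27\theta/32)+O(\theta)$ as $\theta\to0$. Integrating \eqref{legendre}, we get
\[
\log\Lambda=-\log3+\theta\log\frac{27\theta}{32e}+O(\theta^2),
\]
and we insert this in Theorem \ref{main}.

(c) The function $t\mapsto v(-e^t)$ is odd and vanishes at $0$ and $\pm\log s$. For $s=1$ its zero at $0$ is triple. So near $t=0$, $s=1$, it equals $t(t^2-\log^2s)$ times an analytic function that is even in $t$ and does not vanish. Then \eqref{heat} gives $1-\theta=-\frac23\log s+O(|\log s|^3)$. By \eqref{legendre},
\[
\log\Lambda=\log H+\tfrac34(1-\theta)^2+O((1-\theta)^4).
\]
It remains to use $1-\theta=d/N$.

(d) Since $y(\rho)=\rho$, the choice $s=\rho$ in \eqref{Lam} gives $\Lambda(\theta)^{1/(1+\theta)}\ge\rho$, with equality only for $\theta=\theta(\rho)$. We have $N(1+\theta)=k+1$. So $\Lambda^N\ge\rho^{k+1}$ for every pair, and $\Lambda^N=\rho^{k+1}(1+O(1/k))$ for a pair with $\theta=\theta(\rho)+O(1/k)$. Pairs for which $\theta$ stays away from $\theta(\rho)$ are worse by an exponential factor. For the other pairs $\kappa_m\to1$.
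\end{proof}

\begin{remark}
Each free parameter reduces the error by a factor $3$ when $m=0$, and by $H^{-1/2}=3.04\ldots$ when $m=n$. For the types in (d) the factor is $1/\rho=4.03\ldots$. If instead the number of poles is what counts, then (c) and monotonicity show that $\lambda_{n-d,n}\sim\lambda_{n,n}$ holds exactly when $d=o(\sqrt n)$.
\end{remark}

\begin{remark}
The proof gives no rate for the $o(1)$ term in Theorem \ref{main}. It also makes no claim about the poles of the best approximants themselves, since $P/Q$ is only asymptotically best.
\end{remark}

\end{document}
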